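\documentclass[11pt,oneside]{amsart}
\usepackage[top=25mm, bottom=25mm, left=20mm, right=20mm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Explicit good sequences of nearly exponential growth]{Pointwise ergodic theorems along explicit\\ sequences of nearly exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
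We construct explicit sequences which are good for the pointwise ergodic theorem and are as sparse as Bourgain's random ones. For every $\gamma>1$ we give a formula for an increasing sequence of integers $a_n\sim\exp\big(n/(\log n)^{\gamma}\big)$ such that, in every invertible probability-preserving system and for every $f\in L^p$ with $p>1+1/\gamma$, the averages
\[
\frac1N\sum_{n=1}^Nf(T^{a_n}x)
\]
converge almost everywhere. This is the full range of Bourgain's random ergodic theorem of 1988. Explicit examples of regular growth were previously limited to the scale $\exp((\log n)^c)$. For $\gamma>2$, a simpler formula gives a good sequence whose consecutive ratios are $1+(1+o(1))(\log n)^{-\gamma}$. Both constructions also produce sequences asymptotic to $\exp(n^c)$, $0<c<1$, which are good for every $p>1$. We perturb the prescribed growth by an oscillating term whose coefficients are frozen on short pieces, and we run a one-frequency circle method modeled on recent work of Daskalakis. The optimal amount of cancellation comes from walks on Ramanujan graphs.
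\end{abstract}
\maketitle

\section{Introduction}
\subsection{Historical background and the main theorems}
By a \emph{system} we mean a probability space $(X,\mathcal B,\mu)$ with an invertible measure-preserving map $T\colon X\to X$. Birkhoff's theorem says that the time averages of an integrable function converge almost everywhere. One may ask how sparsely the orbit can be sampled before this fails.

\begin{definition}[Universally $L^p$-good sequences]
Let $p\in[1,\infty]$. A sequence of integers $(k_n)_{n\in\mathbb N}$ is \emph{universally $L^p$-good} if, in every system and for every $f\in L^p_\mu(X)$, the averages
\begin{equation}\label{avg}
\mathbf A_Nf(x)\coloneqq\frac1N\sum_{n=1}^Nf(T^{k_n}x)
\end{equation}
have a limit as $N\to\infty$ for $\mu$-almost every $x$.
\end{definition}

Long blocks of consecutive integers give very sparse good sequences \cite{BL}. The question is therefore about sequences of regular growth, such as those with $k_n\sim H(n)$ for a smooth function $H$. Polynomials are good for every $p>1$ by Bourgain's theorem \cite{B2}, while lacunary sequences are not good for any $p$, see \cite{Bellow,ABJLRW}. Jones and Wierdl \cite[Corollary 2.14]{JW} showed that the condition
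\begin{equation}\label{JWbad}
k_{n+1}/k_n\ge1+(\log n)^{-\gamma}\quad\text{with }\gamma<1/2
\end{equation}
already excludes $L^2$-goodness. See Mondal, Roy and Wierdl \cite{MRW} for bounded functions.

Random sequences come close to this obstruction. Bourgain \cite{B1} proved that if each large integer $m$ is selected independently with probability $(\log\log m)^\gamma/m$, where $\gamma>1$, then the resulting sequence is almost surely universally $L^p$-good for $p>1+1/\gamma$. It satisfies $\log k_n\sim n/(\log n)^\gamma$. Jones, Lacey and Wierdl \cite{JLW} showed that $L^2$-good sequences with $k_{n+1}/k_n>\exp((\log n)^{-\gamma})$ exist for every $\gamma>1$. Neither argument exhibits an example.

Explicit sequences have remained far behind. The first ones of regular superpolynomial growth are due to Daskalakis, Mirek and Wierdl \cite{DMW}, who applied Vinogradov's method to $\lfloor\exp((\log n)^c)\rfloor$ for $c>1$ in a restricted range. Even for uniform distribution, that method stops at $c=3/2$, see \cite{Kar}. To our knowledge, no explicit good sequence with regular growth $\exp(n^c)$ was known for any $c>0$.

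Our first theorem closes the gap between the explicit examples and Bourgain's random ones. It concerns a sequence $(a_n)$ which is attached to a growth function $H$ by the formula \eqref{adef} below.

\begin{theorem}\label{thmA}
Let $\gamma>1$ and $H(x)=\exp\big(x/(\log x)^\gamma\big)$. Then $(a_n)$ is strictly increasing, $a_n\sim H(n)$, and
\[
(a_n)_{n\in\mathbb N}\text{ is universally $L^p$-good for every }p\in(1+1/\gamma,\infty].
\]
If instead $H(x)=\exp(x^c)$ with $c\in(0,1)$, the same holds for every $p\in(1,\infty]$.
\end{theorem}

The shorter formula \eqref{bdef} defines a second sequence $(b_n)$, whose individual gaps are also regular.

\begin{theorem}\label{thmB}
Let $\gamma>2$ and $H(x)=\exp\big(x/(\log x)^\gamma\big)$. Then $(b_n)$ is strictly increasing, $b_n\sim H(n)$,
\[
\frac{b_{n+1}}{b_n}=1+\frac{1+o(1)}{(\log n)^{\gamma}},
\]
and $(b_n)_{n\in\mathbb N}$ is universally $L^p$-good for every $p\in(1+2/\gamma,\infty]$.
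\end{theorem}

We add three comments.
\begin{enumerate}
\item[(i)] The formulas involve values of $H$, the sequence of primes, modular arithmetic and, for $(a_n)$, products of $2\times2$ matrices over a finite field. There is no random choice and no search among candidate sequences. For the functions $H$ above, the $n$-th term can be computed in time polynomial in $n$, and hence in its number of digits. Numerical approximations suffice, since the proofs tolerate bounded errors in all roundings.
\item[(ii)] In view of \eqref{JWbad}, the ratios in Theorem~\ref{thmB} are as large as possible apart from the exponent of the logarithm. We do not obtain such ratios explicitly in the remaining range $1<\gamma\le2$ of \cite{JLW}.
\item[(iii)] Our sequences are perturbations of $H(n)$. We prove nothing about $\lfloor H(n)\rfloor$ itself.
\end{enumerate}

Both theorems are cases of a result for general growth functions.

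\begin{definition}[Admissible functions]
Let $\gamma>1$. Let $H$ be positive and continuously differentiable with $H'>0$ on a half-line, and put $K\coloneqq H/H'$. We call $H$ \emph{$\gamma$-admissible} if there is $\delta\in(0,1)$ such that, for large $x$, the function $K(x)$ is nondecreasing, $x^{\delta-1}K(x)$ is nonincreasing, and $K(x)\gtrsim(\log x)^\gamma$.
\end{definition}

\begin{theorem}[Pointwise and maximal ergodic theorem]\label{Main}
Let $H$ be $\gamma$-admissible. Let either $k_n=a_n$ and $\sigma=1/2$, or $k_n=b_n$ and $\sigma=1/4$. Then $(k_n)$ is strictly increasing and $k_n\sim H(n)$. Moreover, $b_{n+1}/b_n=1+(1+o(1))/K(n)$.

If $2\sigma\gamma>1$ and $p\in\big(1+\frac1{2\sigma\gamma},\infty\big]$, then in every system and for every $f\in L^p_\mu(X)$ we have
\[
\lim_{N\to\infty}\mathbf A_Nf=\E(f\mid\mathcal I)\quad\text{$\mu$-a.e.},\qquad\Big\|\sup_{N\in\mathbb N}|\mathbf A_Nf|\Big\|_{L^p_\mu(X)}\lesssim_{H,p}\|f\|_{L^p_\mu(X)},
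\]
where $\mathcal I$ is the $\sigma$-algebra of $T$-invariant sets.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmB} assuming Theorem~\ref{Main}]
For $H(x)=\exp(x/(\log x)^\gamma)$ we have $K(x)=(\log x)^{\gamma+1}/(\log x-\gamma)$, so $H$ is $\gamma$-admissible. For $H(x)=\exp(x^c)$ we have $K(x)=x^{1-c}/c$, so $H$ is $\gamma$-admissible for every $\gamma>1$. The constructions depend only on $H$, so in this case every $p>1$ is covered by the same sequence.
\end{proof}

The main step is an exponential sum estimate. Each construction divides the indices into consecutive blocks $I_i=[N_i,N_{i+1})\cap\mathbb N$ and attaches to each block an integer $W_i\sim H(N_i)/N_i^4$. Put
\begin{equation}\label{mult}
\mathfrak m_i(\xi)\coloneqq\frac1{|I_i|}\sum_{n\in I_i}e(\xi k_n),\qquad
\mathcal L_i(\xi)\coloneqq\frac1{|I_i|}\sum_{n\in I_i}\frac1{W_i}\sum_{w=0}^{W_i-1}e\big(\xi(k_n+w)\big),
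\end{equation}
and
\[
\Lambda(x)\coloneqq\min\big(K(x),\exp((\log\log x)^2)\big).
\]

\begin{proposition}[Exponential sum approximation]\label{approx}
With $H$, $(k_n)$ and $\sigma$ as in Theorem~\ref{Main}, we have
\[
\sup_{\xi\in\mathbb R}|\mathfrak m_i(\xi)-\mathcal L_i(\xi)|\le\Lambda(N_i)^{-\sigma+o(1)}\quad\text{as }i\to\infty.
\]
\end{proposition}

\subsection{Strategy}
Our starting point is Daskalakis's treatment \cite{D} of the orbits $\lfloor P(n)\psi(\alpha n)\rfloor$. He splits the range of summation into progressions on which the oscillating factor is almost constant. The polynomial variable then produces cancellation on every progression, apart from a few where the frozen factor degenerates. What survives is compared with a superposition of simpler averages, whose bounds do not depend on the frozen factor. In \cite{D} the oscillation is an obstacle. Here we introduce it on purpose, so that this scheme applies to growth rates which are out of reach of derivative tests.

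\subsubsection{Freezing the oscillation}
Each block is cut into short pieces. On the $u$-th piece, $b_n$ is a linear function of $n$ plus an oscillating term with a frozen coefficient $c_u$. The oscillating term is an integer whose digits are the values of polynomials modulo a small prime, a device used by Rudin \cite{Rudin} and by Christ \cite{Christ}. Weil's bound gives cancellation on the piece unless $\xi c_u$ is very close to an integer.

We must therefore choose the $c_u$ so that every $\xi$ in the minor arc has few exceptional pieces. We take $c_u$ proportional to $\overline{\qq}/\pp$, where $\pp,\qq$ are primes and $\overline\qq$ is the inverse of $\qq$ modulo $\pp$. Such fractions were used by Ajtai, Iwaniec, Koml\'os, Pintz and Szemer\'edi \cite{AIKPS} to construct thin sets with small Fourier coefficients. Dirichlet's theorem reduces the count of exceptional pieces to a count of prime divisors.

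\subsubsection{Reaching the exponent $1/2$}
Discarding the exceptional pieces limits the saving to $\Lambda^{-1/4}$. For $(a_n)$ we instead let the coefficient change along a walk on a Ramanujan graph. A step at a non-exceptional vertex gains a square root by Parseval's identity. Repeated visits to exceptional vertices gain the same amount by expansion.

The idea that expander walks can amplify cancellation at almost optimal cost is due to Ta-Shma \cite{TS}, and Jalan and Moshkovitz \cite{JM} extended it to all finite abelian groups. We need real frequencies, and we need to tolerate the uncontrolled phases $e(\xi\lfloor H(n)\rfloor)$, so we give a self-contained argument with a different walk.

\subsubsection{The approximant}
The multiplier $\mathcal L_i$ corresponds to a superposition of translated Birkhoff averages. In the spirit of the block sequences of \cite{BL}, these satisfy a weak type $(1,1)$ inequality whose constant does not depend on the translations. This plays the role of the coefficient-free estimates in \cite{D}. The error is then summed by interpolation, as in \cite{B1}.

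\subsection{Notation}
We write $e(x)=e^{2\pi ix}$, $\|x\|$ for the distance from $x$ to $\Z$, and $\E_{y\in Y}$ for the average over a finite set $Y$. We identify the field $\F_\ell$ with $\{0,\dots,\ell-1\}$. The symbols $\lesssim$, $\simeq$, $O$ and $o$ have their usual meaning. They may depend on $H$ and $p$, but they are uniform in $\xi$ and in the position within a block. For $W\in\mathbb N$ let
\begin{equation}\label{Dir}
D_W(\xi)\coloneqq\frac1W\sum_{w=0}^{W-1}e(\xi w),\quad\text{so that}\quad|D_W(\xi)|\le\min\Big(1,\frac1{2W\|\xi\|}\Big),\quad|1-D_W(\xi)|\le2\pi W|\xi|.
\end{equation}

\section{Construction of the sequences}
Fix an admissible $H$. For large $x\le y$, the definition gives $K(x)\le K(y)\le(y/x)K(x)$ and $K(x)\lesssim x^{1-\delta}$. It also gives $1/K(v)\le(x/v)^{1-\delta}/K(x)$ for large $v\le x$. Integrating $(\log H)'=1/K$, we obtain
\begin{equation}\label{Hfacts}
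\log H(x)\simeq\frac{x}{K(x)}\gtrsim x^\delta,\qquad\frac{y-x}{K(y)}\le\log\frac{H(y)}{H(x)}\le\frac{y-x}{K(x)}.
\end{equation}
Also, $\log x\le\Lambda(x)\le x^{o(1)}$ for large $x$.

\subsection{Blocks, pieces and coefficients}
Let $N_1$ be a large integer depending only on $H$, and put $a_n=b_n=n$ for $n<N_1$. Suppose that $N=N_i$ has been defined. We abbreviate $K=K(N)$ and $\Lambda=\Lambda(N)$, and we set
\[
R\coloneqq\log\log N,\qquad M\coloneqq\lfloor H(N)/N^3\rfloor,\qquad W_i\coloneqq\lfloor M/N\rfloor.
\]
Each construction specifies a prime $\ell$ and positive integers $r,L,U,V$ in terms of $N$. We then put $N_{i+1}\coloneqq N+UL$. The block $I_i$ consists of $U$ \emph{pieces} of length $L$, which begin at
\[
n_u\coloneqq N+uL,\qquad0\le u<U.
\]

Let $P\coloneqq\lceil U/V\rceil$ and write $u=jV+j'$ with $0\le j'<V$. Let $\pp_u$ be the $(P+j+1)$-th prime and let $\qq_u$ be the $(V+j'+1)$-th prime. We will have $P\ge2V$, so that $\qq_u<\pp_u$. Let $\overline\qq_u\in\{1,\dots,\pp_u-1\}$ be the inverse of $\qq_u$ modulo $\pp_u$, and define
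\begin{equation}\label{coef}
\theta_u\coloneqq\overline\qq_u/\pp_u,\qquad c_u\coloneqq\lfloor M\theta_u\rfloor.
\end{equation}
For $w=(w_1,\dots,w_{2r})\in\F_\ell^{2r}$ define the integer
\begin{equation}\label{digits}
\langle w_1,\dots,w_{2r}\rangle_u\coloneqq c_u\sum_{j=1}^rw_j\ell^{j-1}+\sum_{j=1}^rw_{r+j}\ell^{j-1}\in[0,M\ell^r).
\end{equation}
Integers placed inside the brackets are first reduced modulo $\ell$.

\subsection{The sequence $(b_n)$}
Let $\ell$ be the least prime with $\ell\ge\Lambda^{1/2}$, and put
\[
r=10,\qquad L=\ell,\qquad U=\lceil N/(RL)\rceil,\qquad V=\lceil\Lambda^{1/4}\log N\rceil.
\]
For $0\le u<U$ and $0\le y<L$ we define
\begin{equation}\label{bdef}
b_{n_u+y}\coloneqq\lfloor H(n_u)\rfloor+y\Big\lfloor\frac{H(n_u+L)-H(n_u)}L\Big\rfloor+\langle y^2,y^3,\dots,y^{21}\rangle_u.
\end{equation}

\subsection{The sequence $(a_n)$}
We use the following explicit graphs.

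\begin{theorem}[Lubotzky--Phillips--Sarnak \cite{LPS}, see also \cite{DSV}]\label{LPSthm}
Let $\ell,\ell'$ be primes congruent to $1$ modulo $4$, with $\ell'>\ell^8$. There is an explicit symmetric set $\{g_0,\dots,g_\ell\}$ of generators of a group $\mathcal G\in\{\mathrm{PSL}_2(\F_{\ell'}),\mathrm{PGL}_2(\F_{\ell'})\}$ with the following property. Every eigenvalue other than $\pm1$ of the self-adjoint operator
\[
\Gamma\phi(v)\coloneqq\frac1{\ell+1}\sum_{y=0}^\ell\phi(vg_y),\qquad v\in\mathcal G,
\]
has absolute value at most $2\sqrt\ell/(\ell+1)$.
\end{theorem}

Since the Cayley graph is connected, each of $\pm1$ has multiplicity at most one, with an eigenfunction of constant modulus.

Put $s\coloneqq\lfloor(\log\Lambda)^{1/5}\rfloor$ and $t\coloneqq s^2$. Let $\ell$ be the least prime $\ell\equiv1\pmod4$ with $\ell\ge\Lambda^{1/(t+4s)}$, and put
\[
r=10t,\qquad L=(\ell+1)^{t+1},\qquad V=\lceil\ell^s\log N\rceil.
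\]
Let $\ell'$ be the least prime $\ell'\equiv1\pmod 4$ with $\ell'\ge(N/(RL))^{1/3}$. Take $\mathcal G$ from Theorem~\ref{LPSthm} and put $U\coloneqq|\mathcal G|$. We identify $\mathcal G$ with $\{0,\dots,U-1\}$ in any fixed way, say lexicographically.

Given $0\le u<U$ and $0\le y<L$, write $y=\sum_{j=0}^ty_j(\ell+1)^j$ with digits $0\le y_j\le\ell$. These digits determine the walk $u_0=u$, $u_j=u_{j-1}g_{y_{j-1}}$ for $1\le j\le t$. We define
\begin{equation}\label{adef}
a_{n_u+y}\coloneqq\lfloor H(n_u)\rfloor+MNy+\sum_{j=1}^t\big\langle y_{j-1}y_j,\ y_{j-1}^2y_j,\ \dots,\ y_{j-1}^{2r}y_j\big\rangle_{u_j}.
\end{equation}

\subsection{Size estimates}
\begin{lemma}\label{size}
If $N_1$ is large enough, then the following hold.
\begin{enumerate}
\item[(i)] In both constructions,
\begin{equation}\label{params}
UL\simeq N/R,\qquad L=o(\Lambda),\qquad\log N\le V\le\Lambda^2,\qquad\Lambda^5\le\ell^r\le N^{o(1)}.
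\end{equation}
In the construction of $(a_n)$ we also have $RL\ell^{2s}\le\Lambda$.
\item[(ii)] Both sequences are strictly increasing and asymptotic to $H(n)$, and $b_{n+1}/b_n=1+(1+o(1))/K(n)$.
\item[(iii)] In both constructions, $W_{i+1}\ge2W_i$, and $k_n\le W_{i+2}$ for every $n\in I_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $(b_n)$ this is immediate from $\Lambda^{1/2}\le\ell\le2\Lambda^{1/2}$ and $\log N\le\Lambda$.

For $(a_n)$, note that $s\to\infty$ and $\Lambda^{1/(t+4s)}\to\infty$. The prime number theorem for the class $1$ modulo $4$ gives $\ell+1\le2\Lambda^{1/(t+4s)}$. For $s\ge5$ we have $(2s-1)/(t+4s)\ge1/s$, and therefore
\[
RL\ell^{2s}\le R\,2^{t+2s+1}\Lambda^{1-\frac{2s-1}{t+4s}}\le R\,4^t\Lambda^{1-1/s}\le\Lambda.
\]
The last step uses $R\le\log\Lambda$, $t\le(\log\Lambda)^{2/5}$ and $\Lambda^{1/s}\ge\exp((\log\Lambda)^{4/5})$. This gives $L=o(\Lambda)$ and $V\le\Lambda^2$. Next, $\Lambda^5\le\ell^r\le2^{10t}\Lambda^{10}=N^{o(1)}$. Finally, $U\simeq(\ell')^3\simeq N/(RL)$.

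In particular, $U=N^{1-o(1)}$ and $P=N^{1-o(1)}$. Hence the conditions $P\ge2V$ and $\ell'>\ell^8$ used above are satisfied.

(ii) Since $L=o(K)$, both $H$ and $K$ vary by a factor $1+o(1)$ on each interval $[n_u,n_u+L]$, by \eqref{Hfacts} and the remarks preceding it.

The last sum in \eqref{adef} lies in $[0,tM\ell^r]\subseteq[0,MN/2]$. Thus $a_n$ increases strictly on each piece, and
\[
0\le a_{n_u+y}-\lfloor H(n_u)\rfloor\le MNL\le H(N)L/N^2.
\]
On the other hand, $H(n_u+L)-H(n_u)\ge H(N)L/K(2N)\ge H(N)L/N$. So every term of a piece is smaller than $\lfloor H(n_u+L)\rfloor$, which is at most the first term of the next piece. It follows that $(a_n)$ is strictly increasing and $a_n\sim H(n)$.

Let $\widetilde H$ be the function which agrees with $H$ at the first point of every piece and is linear in between. By \eqref{bdef} and \eqref{digits},
\[
b_n=\widetilde H(n)+O(L+M\ell^r)=\widetilde H(n)+O(H(n)/n^2).
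\]
The mean value theorem gives $\widetilde H(n+1)-\widetilde H(n)=(1+o(1))H(n)/K(n)$. Since $K(n)=o(n^2)$, the claims about $(b_n)$ follow.

(iii) By \eqref{Hfacts} and \eqref{params}, $\log\big(H(N_{i+1})/H(N_i)\big)\gtrsim N_i^\delta/\log\log N_i$. As $W_{i+1}\sim H(N_{i+1})/N_{i+1}^4$, we get $W_{i+1}\ge2H(N_i)\ge2W_i$. For $n\in I_i$, part (ii) now gives $k_n\le2H(N_{i+1})\le W_{i+2}$.
\end{proof}

\section{Minor arc estimates}
Throughout this section we work in one block $I=I_i$, with $N=N_i$ large. The minor arc is the set $1/M\le|\xi|\le1/2$.

\begin{proposition}[Minor arc estimates]\label{minor}
We have
\[
\sup_{1/M\le|\xi|\le1/2}\big|\E_{n\in I}e(\xi b_n)\big|\le\Lambda^{-1/4+o(1)}\quad\text{and}\quad\sup_{1/M\le|\xi|\le1/2}\big|\E_{n\in I}e(\xi a_n)\big|\le\Lambda^{-1/2+o(1)},
\]
where in each case $I$ is a block of the corresponding construction.
\end{proposition}

\subsection{Two preparatory lemmas}
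Both lemmas apply to either construction. Define the set of \emph{exceptional} indices by
\[
\mathcal E=\mathcal E(\xi)\coloneqq\Big\{0\le u<U:\ \max\big(\|\xi c_u\|,|\xi|\big)<\frac1{8V^2}\Big\}.
\]

\begin{lemma}[Counting exceptional indices]\label{exc}
For $1/M\le|\xi|\le1/2$ we have
\[
\frac{|\mathcal E|}U\lesssim\frac{RLV}{K\log N}+\frac{\log N}V.
\]
\end{lemma}
\begin{proof}
Put $x=\xi M$, so that $1\le|x|\le M$. If $u\in\mathcal E$, then $\|x\theta_u\|\le\|\xi c_u\|+|\xi|<1/(4V^2)$.

By Dirichlet's theorem there are integers $1\le h\le2V$ and $z$ with $|hx-z|\le1/(2V)$. Then $0<|z|\le3VM$. Since $0<\theta_u<1$, every $u\in\mathcal E$ satisfies
\begin{equation}\label{zclose}
\|z\theta_u\|\le h\|x\theta_u\|+|hx-z|\le1/V.
\end{equation}

Distinct indices $u$ give distinct pairs $(\pp_u,\qq_u)$. There are at most $P$ values of $\pp_u$ and $V$ values of $\qq_u$. By Chebyshev's estimate, $P<\pp_u\lesssim P\log P$ and $V<\qq_u\lesssim V\log V$.

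At most $\log(3VM)/\log P$ of the primes $\pp_u$ divide $z$. They account for at most $V\log(3VM)/\log P$ indices.

Now fix a value $\pp$ which does not divide $z$, and suppose that $(\pp,\qq)$ satisfies \eqref{zclose}. Then $z\overline\qq\equiv m\pmod\pp$ for some integer $m$ with $0<|m|\le\pp/V$. Hence $\qq$ divides an integer $\qq m$ satisfying
\[
\qq m\equiv z\pmod\pp,\qquad0<|\qq m|\lesssim\pp\log V.
\]
There are $O(\log V)$ integers in this residue class and range. Each has $O(\log P/\log V)$ prime factors larger than $V$. So there are $O(\log P)$ choices of $\qq$, and altogether
\[
|\mathcal E|\lesssim\frac{V\log(3VM)}{\log P}+P\log P.
\]
To finish, use $\log P\simeq\log N$, $P\simeq U/V$, $U\simeq N/(RL)$ and $\log(3VM)\lesssim N/K$. These follow from \eqref{Hfacts} and \eqref{params}.
\end{proof}

\begin{lemma}[Expansion into characters]\label{expand}
Let $|\xi|\le1/2$ and $0\le u<U$. There are coefficients $\alpha(h)$ such that
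\[
e\big(\xi\langle w\rangle_u\big)=\sum_{h\in\F_\ell^{2r}}\alpha(h)\,e(h\cdot w/\ell)\quad\text{for all }w\in\F_\ell^{2r},\qquad\sum_h|\alpha(h)|\le(C_0\log\ell)^{2r},
\]
where $C_0\ge2$ is an absolute constant. If $u\notin\mathcal E$, then $|\alpha(0)|\le4/\Lambda$.
\end{lemma}
\begin{proof}
For real $\zeta$ and $0\le y<\ell$, Fourier inversion on $\F_\ell$ and \eqref{Dir} give
\begin{equation}\label{onedigit}
e(\zeta y)=\sum_{h\in\F_\ell}D_\ell(\zeta-h/\ell)\,e(hy/\ell),\qquad\sum_{h\in\F_\ell}|D_\ell(\zeta-h/\ell)|\le C_0\log\ell.
\end{equation}
By \eqref{digits}, $e(\xi\langle w\rangle_u)$ is a product of $2r$ functions of this kind, one for each coordinate. This proves the first assertion.

The coefficient $\alpha(0)$ is the average over $w$, which equals $D_{\ell^r}(\xi c_u)D_{\ell^r}(\xi)$. For $u\notin\mathcal E$, \eqref{Dir} and \eqref{params} bound this by $4V^2/\ell^r\le4/\Lambda$.
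\end{proof}

\subsection{The estimate for $(b_n)$}
We recall Weil's bound \cite[Theorem 5.38]{LN}. If $F\in\F_\ell[y]$ has degree $d$ with $1\le d<\ell$, then $\big|\sum_{y\in\F_\ell}e(F(y)/\ell)\big|\le(d-1)\sqrt\ell$.

\begin{proof}[Proof of Proposition~\ref{minor} for $(b_n)$]
Let $u\notin\mathcal E$. By \eqref{bdef}, the average over the $u$-th piece has the same modulus as
\[
\E_{0\le y<\ell}\,e(\zeta y)\,e\big(\xi\langle y^2,\dots,y^{21}\rangle_u\big)
\]
for some real $\zeta$. Expand the second factor by Lemma~\ref{expand}. The term $h=0$ contributes at most $4/\Lambda$.

For $h\ne0$ we also expand $e(\zeta y)$ by \eqref{onedigit}. This leaves complete sums with polynomial phases of degree between $2$ and $21$. By Weil's bound, the average over the piece is
\[
O\big(\Lambda^{-1}+(\log\ell)^{21}\ell^{-1/2}\big)\le\Lambda^{-1/4+o(1)}.
\]
We estimate the exceptional pieces trivially. By Lemma~\ref{exc} and $K\ge\Lambda$, their proportion is $O(R\Lambda^{-1/4})$. Since $R\le\log\Lambda$, the estimate follows.
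\end{proof}

\subsection{The estimate for $(a_n)$}
\begin{proof}[Proof of Proposition~\ref{minor} for $(a_n)$]
Fix $\xi$ in the minor arc, and regard $\mathcal E$ as a subset of $\mathcal G$. Lemma~\ref{exc} and the bound $RL\ell^{2s}\le\Lambda\le K$ give $|\mathcal E|/U\lesssim\ell^{-s}$. Thus, for large $N$,
\begin{equation}\label{dens}
2|\mathcal E|/U\le\ell^{-s/2}.
\end{equation}

\smallskip
\paragraph{\textbf{Step 1: Writing the sum as a product of operators.}}
Let $Y=\{0,\dots,\ell\}$. For $v\in\mathcal G$ and $y,y'\in Y$ put
\[
z_v(y,y')\coloneqq e\big(\xi\langle yy',y^2y',\dots,y^{2r}y'\rangle_v\big).
\]
Give $\mathcal G\times Y$ the uniform probability measure. On $L^2(\mathcal G\times Y)$ define
\begin{align*}
Z\phi(v,y)&\coloneqq\E_{y'\in Y}\,z_v(y,y')\phi(v,y'),&S\phi(v,y)&\coloneqq\phi(vg_y,y),\\
\Phi_j\phi(v,y)&\coloneqq e\big(\xi MN(\ell+1)^jy\big)\phi(v,y),&J\phi(v,y)&\coloneqq\E_{y'\in Y}\,\phi(v,y').
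\end{align*}
The operators $S$ and $\Phi_j$ are unitary. Let
\[
\Pi\coloneqq\Phi_0\,(SZ\Phi_1)(SZ\Phi_2)\cdots(SZ\Phi_t).
\]
Each factor $SZ\Phi_j$ performs the $j$-th step of the walk and averages over the digit $y_j$. Comparing with \eqref{adef}, we find that
\[
\E_{n\in I}e(\xi a_n)=\E_{u\in\mathcal G}\,\E_{y_0\in Y}\,e\big(\xi\lfloor H(n_u)\rfloor\big)\,(\Pi\one)(u,y_0).
\]
The modulus of the right side is at most the operator norm $\|\Pi\|$. From now on the values of $H$ play no role.

Write $Z=Z_0+Z_1$, where $Z_1=\one_{\mathcal E}Z$ and $\one_{\mathcal E}$ denotes multiplication by the indicator of $\mathcal E\times Y$.

\smallskip
\paragraph{\textbf{Step 2: Non-exceptional vertices.}}
We claim that
\begin{equation}\label{rho}
\|Z_0\|\le\rho\coloneqq4/\Lambda+(C_0\log\ell)^{2r}\sqrt{8r/\ell}.
\end{equation}
The operator $Z_0$ is the direct sum of the matrices $z_v/(\ell+1)$ with $v\notin\mathcal E$, together with zero blocks. Expand $z_v$ by Lemma~\ref{expand}. The term $h=0$ contributes at most $4/\Lambda$ to the norm.

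For $h\ne0$ we obtain the matrix $\big(e(F(y)y'/\ell)\big)_{y,y'\in Y}$, where $F(y)=\sum_{j=1}^{2r}h_jy^j$ is a non-constant polynomial over $\F_\ell$. Each residue modulo $\ell$ occurs at most twice in $Y$, so $F$ takes each value at most $4r$ times on $Y$. By Parseval's identity on $\F_\ell$,
\[
\sum_{y\in Y}\Big|\sum_{y'\in Y}e(F(y)y'/\ell)\phi(y')\Big|^2\le4r\sum_{m\in\F_\ell}\Big|\sum_{y'\in Y}e(my'/\ell)\phi(y')\Big|^2\le8r\ell\sum_{y'\in Y}|\phi(y')|^2.
\]
After division by $\ell+1$, this matrix has norm at most $\sqrt{8r/\ell}$. This proves \eqref{rho}.

We have $\log\ell\simeq(\log\Lambda)^{3/5}$ and $r\lesssim(\log\Lambda)^{2/5}$, so $r\log(C_0\log\ell)=o(\log\ell)$. Consequently,
\begin{equation}\label{rhosize}
3/\sqrt\ell\le\rho\le\ell^{-1/2+o(1)}\le1.
\end{equation}

\smallskip
\paragraph{\textbf{Step 3: Returns to exceptional vertices.}}
On $L^2(\mathcal G)$ we have
\begin{equation}\label{return}
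\|\one_{\mathcal E}\Gamma^d\one_{\mathcal E}\|\le\rho^d\qquad\text{for }1\le d\le s.
\end{equation}
Indeed, the eigenvalues $\pm1$ of $\Gamma$ contribute at most two operators of rank one. Each has norm $|\mathcal E|/U$, because the eigenfunctions have constant modulus. The remaining eigenvalues contribute at most $(2/\sqrt\ell)^d$. By \eqref{dens}, the total is at most $(2^d+1)\ell^{-d/2}\le(3/\sqrt\ell)^d$, and \eqref{rhosize} gives \eqref{return}.

\smallskip
\paragraph{\textbf{Step 4: Combining the two gains.}}
Substituting $Z=Z_0+Z_1$ writes $\Pi$ as a sum of $2^t$ products. Fix one of them, and let $\mathcal J\subseteq\{1,\dots,t\}$ be the set of positions at which it contains $Z_1$. Divide $\mathcal J$ into \emph{clusters} by cutting it wherever two consecutive elements differ by more than $s$. The first elements of different clusters are at least $s+1$ apart and $t=s^2$, so there are at most $s$ clusters.

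Let $j_1<\dots<j_m$ be a cluster. Let $Q$ be the part of the product which begins with the factor $Z_1$ at position $j_1$ and ends with the factor $Z_1$ at position $j_m$. Pointwise we have
\[
|Z_0\phi|\le J|\phi|,\qquad|Z_1\phi|\le\one_{\mathcal E}J|\phi|,\qquad|\Phi_j\phi|=|\phi|,\qquad|S\phi|=S|\phi|.
\]
Moreover, $JS\phi=\Gamma\phi$ whenever $\phi$ depends only on the vertex. Therefore
\[
|Q\phi|\le\one_{\mathcal E}\Gamma^{j_2-j_1}\one_{\mathcal E}\Gamma^{j_3-j_2}\cdots\one_{\mathcal E}\Gamma^{j_m-j_{m-1}}\one_{\mathcal E}J|\phi|,
\]
and \eqref{return} gives $\|Q\|\le\rho^{j_m-j_1}$. For $m=1$ this is the trivial bound.

Thus the $j_m-j_1+1$ positions in $[j_1,j_m]$ yield $j_m-j_1$ factors of $\rho$. Every position outside these intervals carries $Z_0$, and it yields one factor of $\rho$ by \eqref{rho}. We lose one factor for each cluster, so the product has norm at most $\rho^{t-s}$.

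Summing over $\mathcal J$ and using \eqref{rhosize}, we conclude that
\[
\|\Pi\|\le2^t\rho^{t-s}\le\ell^{-(1/2-o(1))t}\le\Lambda^{-1/2+o(1)},
\]
because $s/t\to0$ and $\ell^t\ge\Lambda^{t/(t+4s)}$.
\end{proof}

\begin{remark}
When $\Lambda=K$, a standard moment argument shows that no choice of integers $(k_n)_{n\in I}$ gives an exponent better than $1/2$. Let $d=\lfloor\log M/(2\log K)\rfloor$, so that $d/|I|\simeq R/(K\log K)$. Counting permutations of $d$ distinct indices gives
\[
\int_{-1/2}^{1/2}\big|\E_{n\in I}e(\xi k_n)\big|^{2d}\,d\xi\ge\frac{(|I|/2)^d\,d!}{|I|^{2d}}\ge\Big(\frac{d}{6|I|}\Big)^d\ge M^{-3/4}.
\]
The interval $|\xi|<1/M$ contributes at most $2/M$. Hence the supremum over the minor arc is $\gtrsim(d/|I|)^{1/2}\ge K^{-1/2-o(1)}$.
\end{remark}

\subsection{Completing the circle method}
\begin{proof}[Proof of Proposition~\ref{approx}]
We may assume that $|\xi|\le1/2$. By \eqref{mult},
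\[
\mathfrak m_i(\xi)-\mathcal L_i(\xi)=\mathfrak m_i(\xi)\big(1-D_{W_i}(\xi)\big).
\]
On the major arc $|\xi|<1/M$, \eqref{Dir} bounds this by $2\pi W_i/M\le2\pi/N$. On the minor arc it is bounded by $2|\mathfrak m_i(\xi)|$, and Proposition~\ref{minor} applies.
\end{proof}

\section{Maximal estimates for the approximant}
In the following statement, the constant does not depend on the measures $\nu_i$. This is why we never need to understand $\mathfrak m_i$ on the major arc.

\begin{proposition}\label{weak}
Let $(W_i)_{i\in\mathbb N}$ be positive integers with $W_{i+1}\ge2W_i$, and let $\nu_i$ be any probability measure on $\{0,\dots,W_{i+2}\}$. In any system, put
\[
\mathbf B_if\coloneqq\sum_m\nu_i(m)\,\frac1{W_i}\sum_{w=0}^{W_i-1}f\circ T^{m+w}.
\]
Then $\sup_i|\mathbf B_if|$ is of weak type $(1,1)$ with an absolute constant, and is bounded on $L^p_\mu(X)$ for $p\in(1,\infty]$. Moreover, $\mathbf B_if\to\E(f\mid\mathcal I)$ almost everywhere for every $f\in L^1_\mu(X)$.
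\end{proposition}
\begin{proof}
By Calder\'on's transference principle \cite{Cal}, it suffices to prove the weak type inequality for the shift on $\Z$. There $\mathbf B_i\phi(x)=\sum_m\kappa_i(m)\phi(x+m)$, where $\kappa_i$ is a probability measure supported in $[0,2W_{i+2}]$ and
\begin{equation}\label{smooth}
\|\kappa_i(\cdot+h)-\kappa_i\|_{\ell^1}\le2|h|/W_i.
\end{equation}
Let $\phi\in\ell^1(\Z)$ and $\tau>0$. The Calder\'on--Zygmund decomposition gives disjoint dyadic intervals $Q$ and a splitting $\phi=g+\sum_Q\beta_Q$. Each $\beta_Q$ is supported in $Q$ and has mean zero, and
\[
|g|\le2\tau,\qquad\sum_Q|Q|\le\|\phi\|_{\ell^1}/\tau,\qquad\sum_Q\|\beta_Q\|_{\ell^1}\le2\|\phi\|_{\ell^1}.
\]
Clearly $\sup_i|\mathbf B_ig|\le2\tau$. Fix $Q$, and let $Q^*=Q-\{0,\dots,2|Q|\}$, so that $|Q^*|\le3|Q|$. There are three kinds of indices $i$.
\begin{itemize}
\item If $W_{i+2}\le|Q|$, then $\mathbf B_i\beta_Q$ vanishes outside $Q^*$.
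\item If $W_i\ge|Q|$, then \eqref{smooth} and the mean zero property give $\|\mathbf B_i\beta_Q\|_{\ell^1}\le2|Q|W_i^{-1}\|\beta_Q\|_{\ell^1}$. These bounds sum to at most $4\|\beta_Q\|_{\ell^1}$.
\item At most two indices satisfy $W_i<|Q|<W_{i+2}$. For them we use $\|\mathbf B_i\beta_Q\|_{\ell^1}\le\|\beta_Q\|_{\ell^1}$.
\end{itemize}
Hence $\sum_i\|\mathbf B_i\beta_Q\|_{\ell^1(\Z\setminus Q^*)}\le6\|\beta_Q\|_{\ell^1}$, and Chebyshev's inequality yields
\[
\big|\{x\in\Z:\ \sup\nolimits_i|\mathbf B_i\phi(x)|>3\tau\}\big|\le15\|\phi\|_{\ell^1}/\tau.
\]
The $L^p$ bounds follow by interpolation with the trivial $L^\infty$ bound.

If $f$ is invariant, then $\mathbf B_if=f$. If $f=g-g\circ T$ with $g$ bounded, then $|\mathbf B_if|\le2\|g\|_{L^\infty}/W_i\to0$. Sums of functions of these two kinds are dense in $L^1_\mu(X)$. The weak type inequality extends the convergence to all of $L^1_\mu(X)$.
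\end{proof}

\section{Proof of Theorem~\ref{Main}}
\begin{proof}[Proof of Theorem~\ref{Main}]
The statements about growth were proved in Lemma~\ref{size}. Since $2\sigma\gamma>1$, the range of exponents contains $2$. It suffices to treat $p\le2$. For larger $p$, convergence follows from $L^p_\mu(X)\subseteq L^2_\mu(X)$, and the maximal inequality follows by interpolation with $L^\infty$. So let $1+\frac1{2\sigma\gamma}<p\le2$ and $f\in L^p_\mu(X)$. By linearity we may assume that $f\ge0$.

Let $\mathbf M_if\coloneqq\E_{n\in I_i}f\circ T^{k_n}$. Let $\mathbf B_i$ be the operator of Proposition~\ref{weak} with $\nu_i$ the uniform measure on $\{k_n:n\in I_i\}$. The hypotheses of that proposition hold by Lemma~\ref{size}(iii). The multipliers of $\mathbf M_i$ and $\mathbf B_i$ are $\mathfrak m_i$ and $\mathcal L_i$.

\smallskip
\paragraph{\textbf{Step 1: Summing the errors.}}
By the spectral theorem, Proposition~\ref{approx} and the bound $\Lambda(x)\gtrsim(\log x)^\gamma$,
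\[
\|\mathbf M_i-\mathbf B_i\|_{L^2\to L^2}\le(\log N_i)^{-\sigma\gamma+o(1)}.
\]
The norm on $L^1$ is at most $2$. The Riesz--Thorin theorem therefore gives
\[
\|\mathbf M_i-\mathbf B_i\|^p_{L^p\to L^p}\le(\log N_i)^{-2\sigma\gamma(p-1)+o(1)}.
\]
By \eqref{params}, $N_{i+1}-N_i\simeq N_i/\log\log N_i$. Hence, for large $j$, the interval $[2^j,2^{j+1})$ contains $O(\log j)$ of the numbers $N_i$. Since $2\sigma\gamma(p-1)>1$, we obtain
\begin{equation}\label{sumerr}
\int_X\sum_i|\mathbf M_if-\mathbf B_if|^p\,d\mu\lesssim\|f\|_{L^p_\mu(X)}^p\sum_{j\ge2}j^{-2\sigma\gamma(p-1)+o(1)}\log j\lesssim\|f\|_{L^p_\mu(X)}^p.
\end{equation}
In particular, $\mathbf M_if-\mathbf B_if\to0$ almost everywhere. Combining \eqref{sumerr} with Proposition~\ref{weak}, we get
\begin{equation}\label{blocks}
\lim_{i\to\infty}\mathbf M_if=\E(f\mid\mathcal I)\quad\text{$\mu$-a.e.},\qquad\Big\|\sup_i\mathbf M_if\Big\|_{L^p_\mu(X)}\lesssim\|f\|_{L^p_\mu(X)}.
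\end{equation}

\smallskip
\paragraph{\textbf{Step 2: From blocks to all times.}}
We have
\[
(N_i-1)\mathbf A_{N_i-1}f=\sum_{n<N_1}f\circ T^{n}+\sum_{j<i}|I_j|\,\mathbf M_jf.
\]
Thus both conclusions of \eqref{blocks} hold with $\mathbf A_{N_i-1}f$ in place of $\mathbf M_if$. If $N_i\le N<N_{i+1}$, then $f\ge0$ implies
\[
\frac{N_i-1}{N_{i+1}}\,\mathbf A_{N_i-1}f\le\mathbf A_Nf\le\frac{N_{i+1}}{N_i}\,\mathbf A_{N_{i+1}-1}f.
\]
Since $N_{i+1}/N_i\to1$, the averages $\mathbf A_Nf$ converge almost everywhere to $\E(f\mid\mathcal I)$. The same inequalities give the maximal estimate for $N\ge N_1$, and the finitely many smaller $N$ are covered by the triangle inequality.
\end{proof}

\end{document}
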